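\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Pseudogaps in quantum percolation]{Power-law pseudogaps in the density of states of quantum percolation on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the density of states of quantum percolation on $\Z^d$, $d\geq 2$, satisfies a polynomial lower bound at every energy inside the band, for every density $p\in(0,1)$. In particular, the pseudogap observed by Kirkpatrick and Eggarter is never a Lifshitz tail. At the band centre we prove a polynomial upper bound as well, up to a density strictly above the percolation threshold.

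\bigskip
\noindent
2020 {\it MS Classification}: Primary 47B80, 82B44, 60K35; Secondary 05C50, 82B43
\end{abstract}

\maketitle

\section{Introduction}

Quantum percolation is among the oldest models of an electron in a disordered solid. The sites, or the bonds, of $\Z^d$ are kept independently with probability $p$, and the Hamiltonian is the adjacency operator of the resulting graph,
\[
(A\psi)(x)=\sum_{y\sim x}\psi(y).
\]
Its spectrum is the band $[-2d,2d]$. The number of energy levels per unit volume is described by a nonrandom measure $\nu$ on this band, the density of states.

The measure $\nu$ is very irregular. Every eigenvalue of a finite cluster is an atom of $\nu$, and these \emph{molecular energies} are dense in the band \cite{CCFST,Ve}. In 1972 Kirkpatrick and Eggarter \cite{KE} found numerically that the atom at the band centre $E=0$ is surrounded by a region with very few states. This \emph{pseudogap} has been seen in many later computations, but its shape has remained undetermined. Naumis, Wang and Barrio \cite{NWB} studied it by passing to $A^2$, for which zero is a spectral edge. Ujfalusi and Varga \cite{UV} suggested reading it, qualitatively, as a Lifshitz tail of $A^2$. Taken literally, this would mean that
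\begin{equation}\label{eq:lif}
\nu\big((0,\eps)\big)\approx\exp(-c\,\eps^{-\gamma}),\qquad \eps\to0^+,
\end{equation}
for some $\gamma>0$. For the Bethe lattice, Alvermann and Fehske \cite{AF} reported similar depleted regions around other molecular energies.

Rigorous results are mostly concerned with the edges $\pm2d$, where Lifshitz tails do occur \cite{KM,MS}. Inside the band, Veseli\'c \cite{Ve} proved a logarithmic upper bound, $\nu((E,E+\eps])\leq C/|\log\eps|$, at algebraic integers $E$. In the other direction, long rectangular clusters give a lower bound of the form $\exp(-C/\eps)$. These estimates leave room for \eqref{eq:lif} and for much slower decay.

\smallskip

We show that the correct scale is polynomial. Let $d\geq2$ and let $p_c$ be the percolation threshold. Our results are the following.
\begin{enumerate}
\item[(1)] In both the site and the bond model, for every $p\in(0,1)$ and every compact interval $J\subset(-2d,2d)$, there is $\kappa<\infty$ such that each open subinterval of $J$ of length $\eps\leq1/2$ has measure at least $\eps^\kappa$ (Theorem \ref{th:lower}). So \eqref{eq:lif} fails at all densities, and there is no Lifshitz tail anywhere inside the band.
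\item[(2)] At a molecular energy $E$ one has, for small $\eps$,
\[
\eps^{\kappa_2}\leq\nu\big((E,E+\eps)\big)\leq\eps^{\kappa_1},\qquad 0<\kappa_1\leq\kappa_2<\infty,
\]
and likewise to the left of $E$. This holds for all $p<p_c$. It remains true up to some $p_*>p_c$ for $E=0$ in the site model, and for every molecular energy in the bond model. As $p\to0$, both exponents are of order $\log(1/p)$ (Corollary \ref{cor:main}).
\end{enumerate}
We do not prove that $\log\nu((E,E+\eps))/\log\eps$ has a limit, and we do not improve the logarithmic upper bound for $p\geq p_*$. The inequality $\kappa_1>1$, which means that states are actually depleted near $E$, is obtained only for small $p$. An explicit range is given in Example \ref{ex:dip}.

The lower bound rests on a deterministic fact: eigenvalues of connected sets of at most $n$ sites are $e^{-cn}$-dense in $J$ (Theorem \ref{th:dense}). To prove it we fold a strip with a periodic cross-section onto one period, which leaves a problem about $2\times2$ transfer matrices. We then build the strip piece by piece so that a solution at the prescribed energy is halved at each step. Choosing a medium in response to the phase of a solution is familiar from constructions of embedded eigenvalues \cite{Na,Si}. Here there are only finitely many pieces to choose from, and the transverse momentum serves as the missing continuous parameter. Exponentially small eigenvalues of specially designed integer operators were used by Grabowski \cite{Gr} to produce large spectral densities; see also \cite{BMN}.

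For the upper bound we use the integrality argument of \cite{Lu,Ve}, but apply it to one finite component at a time. When $p\geq p_c$ the graph has to be cut into small components first. A dangling cluster with eigenvalue $E$ forces solutions at energy $E$ to vanish at its point of attachment. For $E=0$ this is the leaf removal rule known from random graphs \cite{KS,BG}. We show that deleting all such points changes our estimate only by constants, and, by the method of Aizenman and Grimmett \cite{AG}, that it strictly raises the percolation threshold.

Section \ref{sec:prelim} contains the definitions and the arithmetic and percolation estimates. The bounds on $\nu$ are proved in Section \ref{sec:main}. Section \ref{sec:ex} gives explicit exponents at the band centre, a comparison with trees, and a consequence for finite samples.

\section{Definitions and preliminary results}\label{sec:prelim}

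\subsection{Percolation graphs and the density of states}

Throughout, $d\geq2$, $p\in(0,1)$, and $|x|$ is the $\ell^1$-norm on $\Z^d$. By \emph{elements} we mean vertices in the site model and nearest-neighbour edges in the bond model. Under $\pr_p$ the elements are open independently with probability $p$. In the site model, the random graph $G$ is induced by the open vertices. In the bond model it consists of all vertices and the open edges. We write $A_F$ for the adjacency operator of a graph $F$, and $A=A_G$. A subset of $\Z^d$ is identified with the graph it induces.

Spectral projections are extended by zero to $\ell^2(\Z^d)$. For a uniformly bounded, translation covariant random operator $X$ we put $\tau(X)=\ex_p\langle\delta_0,X\delta_0\rangle$. Translation invariance gives
\begin{equation}\label{eq:trace}
\tau(X^*X)=\sum_x\ex_p|X(x,0)|^2=\sum_x\ex_p|X(0,-x)|^2=\tau(XX^*).
\end{equation}
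The \emph{density of states} is the measure $\nu(I)=\tau(\1_I(A))$.

Let $\mathcal C$ be the cluster of the origin. We use the sharpness of the phase transition in the following form (see \cite{AV} for both models): if $p<p_c$, then for some $C,\zeta>0$
\begin{equation}\label{eq:sharp}
\pr_p(|\mathcal C|\geq n)\leq Ce^{-\zeta n},\qquad n\geq1.
\end{equation}
At most $(2d)^{2n}$ lattice trees with $n$ vertices contain the origin. Hence for $p<1/(4d^2)$ one may take
\begin{equation}\label{eq:zeta}
\zeta=\log\frac1{4d^2p}.
\end{equation}

\subsection{Eigenvalues of finite graphs}

A number $E$ is a \emph{molecular energy} if it is an eigenvalue of $A_F$ for a finite graph $F$ that occurs as a cluster with positive probability. Such numbers are algebraic and lie in $(-2d,2d)$. Zero is one of them. The next lemma is a form of Liouville's inequality.

\begin{lemma}\label{lm:liouville}
For every real algebraic number $E$ there is $\Lambda>1$ with the following property. If $F$ is a subgraph of $\Z^d$ with $n$ vertices, then every eigenvalue $\lambda\neq E$ of $A_F$ satisfies $|\lambda-E|\geq\Lambda^{-n}$.
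\end{lemma}

\begin{proof}
Let $E_1=E,\dots,E_k$ be the conjugates of $E$, and let $q$ be a positive integer such that $qE$ is an algebraic integer. All $E_i$ have the same multiplicity $m\geq0$ as roots of $\chi(x)=\det(x-A_F)$. The polynomial $\chi^{(m)}/m!$ has integer coefficients and degree at most $n$. Therefore
\[
\prod_{i=1}^k\Big|\frac{q^n\chi^{(m)}(E_i)}{m!}\Big|=q^{kn}\prod_{i=1}^k\ \prod_{\lambda\neq E_i}|E_i-\lambda|
\]
is a positive integer, where the eigenvalues $\lambda$ are counted with multiplicity. The double product has at most $kn$ factors, each bounded by $h=2d+\max_i|E_i|$. So every factor is at least $(qh)^{-kn}$.
\end{proof}

\subsection{Blocked vertices}\label{sec:blocked}

To go beyond $p_c$ we work in the following setting.

\begin{assumption}\label{ass}
Either the model is the site model and $E=0$, or it is the bond model and $E$ is a molecular energy.
\end{assumption}

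Choose a finite connected graph $\Gamma$ and a nowhere vanishing function $\varphi$ on it with $A_\Gamma\varphi=E\varphi$. In the site model $\Gamma$ is a single vertex. In the bond model we start from any eigenfunction on a finite graph, delete its zeros and keep one component. We translate $\Gamma$ so that
\[
-e_1\in\Gamma\subset\{x:x_1\leq-1\},
\]
and normalize $\varphi(-e_1)=1$. Fix an integer $R>d$ with $R>2\max_{x\in\Gamma}|x|+2$.

\begin{definition}
A vertex $v$ of $G$ is \emph{blocked} if there is an automorphism $g$ of the lattice with $g(0)=v$ such that the following holds: $g(\Gamma)\subset G$, and the edges of $G$ meeting $g(\Gamma)$ are exactly the edges of $g(\Gamma)$ and the edge $\{g(-e_1),v\}$. The set of blocked vertices is denoted by $S$.
\end{definition}

In the site model this says that $v$ has a neighbour of degree one. Whether $v\in S$ depends only on the elements within distance $R$ of $v$. For $v\in S$ choose such a $g$, and let $\varphi_v$ be $\varphi\circ g^{-1}$ extended by zero. Then
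\begin{equation}\label{eq:block}
(A-E)\varphi_v=\delta_v.
\end{equation}

Let $D=\{x:|x|\leq R\}$ and $\partial D=\{x:|x|=R\}$. An edge belongs to $D$ when both its endpoints do. Local rewiring of paths is delicate in the site model \cite{BBR}, so we carry it out explicitly.

\begin{lemma}\label{lm:rewire}
For distinct $a,b\in\partial D$, the states of the elements of $D$ can be chosen so that:
\begin{enumerate}
\item[(a)] the open elements of $D$ form a tree which contains $a$, $b$ and no other point of $\partial D$;
\item[(b)] some vertex $v\in D\setminus\partial D$ separates $a$ from $b$ in this tree, and is blocked whatever the states of the other elements.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{descent} from $a$ is a lattice path $a=a^R,a^{R-1},\dots,a^0=0$ with $|a^j|=j$. Note that the norms of adjacent points differ by exactly one.

\emph{Site model.} Since $R>d$, both $a$ and $b$ have a coordinate of modulus at least $2$. We can therefore choose descents with $a^2=2a^1$ and $b^2=2b^1$. Let $j<R$ be the largest index such that $a^j$ is adjacent to $b^{j+1}$, or $b^j$ is adjacent to $a^{j+1}$. The index $0$ has this property, so $j$ exists. By symmetry assume the first alternative. By maximality, and since $a\neq b$, the sets $\{a^i:i>j\}$ and $\{b^i:i>j\}$ are disjoint and no edge joins them. Open these two sets, the vertex $v=a^j$, and one more vertex $r$. If $j\geq1$, take $r=a^{j-1}$. If $j=0$, take any neighbour of $0$ other than $a^1$ and $b^1$; it is adjacent to neither $2a^1$ nor $2b^1$. Close the rest of $D$. In both cases $v$ is the only open neighbour of $r$, and (a), (b) follow.

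\emph{Bond model.} It suffices to find two descents which meet only at $0$ and avoid a set of the form
\[
\{x:|x|<R/2,\ \sigma x_i\leq-1\},\qquad\sigma=\pm1.
\]
Indeed, we then open the two descents, a copy of $\Gamma$ inside this set, and the edge attaching that copy to $v=0$, and we close all other edges of $D$.

Suppose that $a_ib_i\geq0$ for some $i$. All descents from $a$ and $b$ then stay in one half-space $\{\sigma x_i\geq0\}$. They can be kept apart until they reach $0$. To see this, let $a^j\neq b^j$ with $j\geq2$. Either one of these points has two possible successors, or they lie on different half-axes. In both cases we can choose $a^{j-1}\neq b^{j-1}$.

Suppose now that $a_ib_i<0$ for all $i$. The descents lie in opposite closed orthants and so meet only at $0$. Choose $i$ with $|a_i|\leq R/2$, let the descent from $a$ reduce the $i$-th coordinate to zero first, and take $\sigma=\operatorname{sign}b_i$.
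\end{proof}

Let $\mathcal K$ be the component of the origin in $G\setminus S$. It is empty if the origin is not a vertex of this graph.

\begin{proposition}\label{prop:perc}
Under Assumption \ref{ass} there is $p_*>p_c$ such that for every $p<p_*$ and some $C,\zeta>0$,
\[
\pr_p(|\mathcal K|\geq n)\leq Ce^{-\zeta n},\qquad n\geq1.
\]
\end{proposition}

\begin{proof}
For $p<p_c$ this follows from \eqref{eq:sharp}. For larger $p$ we follow the scheme of \cite{AG}.

\emph{Step 1: a differential inequality.} Let $p,q\in[p_c/2,(1+p_c)/2]$ and $n>2R+2$. Call an element \emph{inner} if it is, or has as an endpoint, a vertex $z$ with $R<|z|<n-R$. Let inner elements be open with probability $q$ and the others with probability $p$. In addition, mark the points of $\Z^d$ independently with probability $s$. Let $\mathcal F$ be the event that some path in $G$ joins $0$ to $\{|x|=n\}$ and avoids all marked blocked vertices. Its probability $\theta_n(q,s)$ is a polynomial, nonincreasing in $s$. We claim that
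\begin{equation}\label{eq:diff}
|\partial_q\theta_n|\leq-M\,\partial_s\theta_n,\qquad s\in[1/4,3/4],
\end{equation}
with $M$ independent of $n,p,q,s$.

Let an inner element $e$ be pivotal for $\mathcal F$, and let $z$ be as above. The set $z+D$ misses both $0$ and $\{|x|=n\}$. Give $e$ the state in which $\mathcal F$ fails, and erase the marks in $z+2D$ one by one. If $\mathcal F$ occurs at some stage, we have found a configuration with a pivotal mark.

Otherwise we arrive at a configuration $\omega\notin\mathcal F$ with no marks in $z+2D$. Changing $e$ still produces $\mathcal F$, because erasing marks preserves $\mathcal F$. The set of marked blocked vertices no longer depends on the elements of $z+D$. So, once $e$ is changed, there is a self-avoiding path realizing $\mathcal F$, and it uses $e$. Its first and last vertices in $z+D$ are distinct points $a,b\in z+\partial D$.

Now put the translated configuration of Lemma \ref{lm:rewire} in $z+D$. Then $\mathcal F$ occurs. If we also mark $v$, it fails. Indeed, a self-avoiding path avoiding $v$ cannot cross the interior of $z+D$. It could thus use only elements outside $z+D$ and, in the site model, the vertices $a$ and $b$. All of these are open in $\omega$, and $\omega\notin\mathcal F$. So the mark of $v$ is pivotal.

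In either case we changed only the boundedly many variables in $z+2D$, and their parameters are bounded away from $0$ and $1$. Hence
\[
\pr(e\text{ is pivotal})\leq C\sum_{v\in z+2D}\pr(\text{the mark of $v$ is pivotal}).
\]
By Russo's formula, the sum of the left-hand sides over inner $e$ bounds $|\partial_q\theta_n|$; monotonicity in $q$ is not needed for this. The sum over all $v$ of the probabilities on the right equals $-\partial_s\theta_n$. This proves \eqref{eq:diff}.

\emph{Step 2: the radius of $\mathcal K$.} Put $\delta=\frac12\min\{1/M,p_c,1-p_c\}$ and $p_*=p_c+\delta$, and let $p_c\leq p<p_*$. By \eqref{eq:diff}, $\theta_n$ does not decrease along the segment from $(p,3/4)$ to $(p-\delta,1/4)$. Thus
\[
\pr_p(\mathcal K\text{ meets }\{|x|=n\})=\theta_n(p,1)\leq\theta_n(p,3/4)\leq\theta_n(p-\delta,1/4)\leq\theta_n(p-\delta,0).
\]
A path from $0$ to $\{|x|=n\}$ contains a path of inner elements which starts on $\{|x|=R+1\}$ and has at least $n-2R-1$ vertices. Since $p-\delta<p_c$, \eqref{eq:sharp} shows that $\theta_n(p,1)$ decays exponentially in $n$.

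\emph{Step 3: the volume of $\mathcal K$.} Partition $\Z^d$ into cubes of side $\ell>2R+2$. Call a cube \emph{bad} if one of its vertices is joined in $G\setminus S$ to a point at distance $\ell$. This has probability at most $\eta=\ell^d\theta_\ell(p,1)$, and depends only on the elements within distance $2\ell$ of the cube. Any $k$ cubes therefore include at least $c_dk$ for which these events are independent, with $c_d>0$ depending only on $d$.

If $|\mathcal K|>(2\ell+1)^d$, then all cubes meeting $\mathcal K$ are bad, and they form a connected family. There are at most $(2d)^{2k}$ connected families of $k$ cubes containing a given cube. So $\pr_p(|\mathcal K|\geq k\ell^d)\leq(2d)^{2k}\eta^{c_dk}$ for $k>3^d$. It remains to fix $\ell$ so large that $4d^2\eta^{c_d}<1$.
\end{proof}

\section{Estimates of the density of states}\label{sec:main}

\subsection{Strips and transfer matrices}\label{sec:strips}

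We begin in $\Z^2$. Let
\[
T(t)=\begin{pmatrix}t&-1\\1&0\end{pmatrix}.
\]
Call $\mu$ \emph{admissible} if $\mu=2\cos\frac{\pi k}{m+1}$ for some integers $1\leq k\leq m$. Admissible numbers are dense in $(-2,2)$. The function $\phi(y)=\sin\frac{\pi ky}{m+1}$ satisfies
\[
\phi(y-1)+\phi(y+1)=\mu\phi(y),\qquad\phi(0)=\phi(m+1)=0,\qquad\phi(1)\neq0.
\]
A strip is a rectangle from which some sites are removed. Certain rows, the \emph{rails}, are kept entirely. The columns $x=1,\dots,L$ are labelled by a word in the letters $0$ and $1$. A column labelled $1$ is kept entirely, while in a column labelled $0$ only the rail sites are kept. Our words are concatenations of \emph{blocks}, and every block ends with $0$.

We look for solutions of the eigenvalue equation at energy $E$ whose values on the rails are $u(x)$ times values of $\phi$. For a block $B$ occupying the columns $x+1,\dots,x+l$, we shall solve the equations at all sites of these columns, given $u(x)$ and $u(x+1)$. This defines a matrix $M_B=M_B(E,\mu)$ with
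\[
\binom{u(x+l+1)}{u(x+l)}=M_B\binom{u(x+1)}{u(x)}.
\]
The one-letter block $0$ is always allowed, and $M_0=T(E)$. We use two types of strips.

\subsubsection{Type I}

The rows are $y=1,\dots,m$, and the rails are the odd rows. Put $\psi(x,y)=\phi(y)u(x)$ for odd $y$ and $\psi(x,y)=\phi(y)v(x)$ for even $y$, where $v=0$ outside the columns labelled $1$. The eigenvalue equation holds in a column labelled $1$ provided that $f=u+v$ and $g=u-v$ satisfy
\begin{equation}\label{eq:fg}
f(x-1)+f(x+1)=(E-\mu)f(x),\qquad g(x-1)+g(x+1)=(E+\mu)g(x).
\end{equation}
Assume that
\begin{equation}\label{eq:range}
|E-\mu|<2<E+\mu=2\cosh\gamma,\qquad\gamma>0.
\end{equation}
Consider the block $1^w0$, placed in the columns $1,\dots,w+1$, and write $h=u(w+1)$. We need \eqref{eq:fg} for $1\leq x\leq w$, with $f(0)=g(0)=u(0)$ and $f(w+1)=g(w+1)=h$. The boundary values determine $g$, and
\[
g(1)=\alpha_wu(0)+\beta_wh,\qquad g(w)=\beta_wu(0)+\alpha_wh,
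\]
where
\[
\alpha_w=\frac{\sinh w\gamma}{\sinh(w+1)\gamma}\to z:=e^{-\gamma},\qquad\beta_w=\frac{\sinh\gamma}{\sinh(w+1)\gamma}\to0\qquad(w\to\infty).
\]
Since $f(1)=2u(1)-g(1)$, the remaining condition is
\[
\binom{h}{f(w)}=T(E-\mu)^w\binom{2u(1)-\alpha_wu(0)-\beta_wh}{u(0)}.
\]
The powers of $T(E-\mu)$ are bounded, so for large $w$ the first row determines $h$ uniquely. Finally, $u(w)=(f(w)+g(w))/2$, and the last column of the block contributes $T(E)$. We obtain
\begin{equation}\label{eq:long}
M_{1^w0}=T(E)\,Q\,T(E-\mu)^wP+o(1),\qquad
P=\begin{pmatrix}2&-z\\0&1\end{pmatrix},\quad Q=\begin{pmatrix}1&0\\z/2&1/2\end{pmatrix}.
\end{equation}
The blocks of type I are $0$ and the words $1^w0$ with $w$ large enough for this construction.

\subsubsection{Type II}

Condition \eqref{eq:range} cannot hold at $E=0$, so near the band centre we use a different cross-section. Let $|E|<1$. The rows are $y=1,\dots,3m+2$, the rails are the rows $3,6,\dots,3m$, and the blocks are $0$ and $10$. Put $\psi(x,3j)=\phi(j)u(x)$. In a column labelled $1$ put, for $0\leq j\leq m$,
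\[
\psi(x,3j+1)=\frac{E\phi(j)+\phi(j+1)}{E^2-1}\,u(x),\qquad
\psi(x,3j+2)=\frac{\phi(j)+E\phi(j+1)}{E^2-1}\,u(x).
\]
These sites have no horizontal neighbours, and the eigenvalue equation holds at them. On the rails it reduces to $u(x-1)+u(x+1)=(E-V)u(x)$, where $V=(2E+\mu)/(E^2-1)$. Thus
\begin{equation}\label{eq:short}
M_{10}=T(E)\,T(E-V).
\end{equation}

For both types the formulas for $M_B$ make sense also when $\mu$ is not admissible. If $M_B$ is defined at some point $(E,\mu)$, then it is defined and continuous in a neighbourhood of that point. For a word $W=B_1\cdots B_k$ we put $M_W=M_{B_k}\cdots M_{B_1}$.

\subsection{The contraction lemma}

\begin{lemma}\label{lm:contract}
Let $E_0\in[0,4)$. There exist a type of strip, an admissible $\mu$, a neighbourhood $I$ of $E_0$ and a finite set $\mathcal W$ of words such that
\[
\min_{W\in\mathcal W}\|M_W(E,\mu)\xi\|\leq\tfrac12\|\xi\|,\qquad E\in I,\quad\xi\in\R^2.
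\]
\end{lemma}

\begin{proof}
Call $t\in(-2,2)$ \emph{generic} if $\pi^{-1}\arccos(t/2)$ is irrational. The limit points of the sequence $T(t)^w$ then form a group $\mathcal R(t)$ conjugate to $SO(2)$.

We first find a real $\mu_0\in(-2,2)$ for which the closure $\mathcal S$ of the semigroup $\{M_W(E_0,\mu_0)\}$ contains $T(E_0)$ and a compact set $\mathcal X\subset SL_2(\R)$ with two properties:
\begin{enumerate}
\item[(i)] any line through the origin is mapped to any other by some element of $\mathcal X$;
\item[(ii)] if $E_0<2$, then some element of $\mathcal X$ does not commute with $T(E_0)$.
\end{enumerate}

For $E_0=0$ take type II and a generic $\mu_0$. Since $T(0)^4$ is the identity, \eqref{eq:short} gives $M_0^3M_{10}=T(\mu_0)$. Let $\mathcal X=\mathcal R(\mu_0)$. Then (i) is clear, and (ii) holds because $T(0)$ and $T(\mu_0)$ do not commute for $\mu_0\neq0$.

For $E_0\in(0,4)$ take type I and $\mu_0\in(|E_0-2|,2)$ with $E_0-\mu_0$ generic. Then \eqref{eq:range} holds. By \eqref{eq:long} we may take $\mathcal X=T(E_0)\,Q\,\mathcal R(E_0-\mu_0)P$, and again (i) is clear. Suppose that $T(E_0)QP\in\mathcal X$ commutes with $T(E_0)$. Then
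\[
QP=\begin{pmatrix}2&-z\\z&(1-z^2)/2\end{pmatrix}
\]
is a linear combination of $T(E_0)$ and the identity. This forces $E_0=(3+z^2)/(2z)$, which exceeds $2$ because $0<z<1$. So (ii) holds.

The semigroup generated by $T(E_0)$ and $\mathcal X$ is unbounded. For $E_0\geq2$ the powers of $T(E_0)$ are already unbounded. For $E_0<2$, boundedness would make its closure a compact subsemigroup of $SL_2(\R)$, hence a compact subgroup, hence commutative. This contradicts (ii).

Let $\xi$ be a unit vector and $c=\max_{X\in\mathcal X}\|X\|$. Choose $Y\in\mathcal S$ with $\det Y=1$ and $\|Y\|>2c$. On some line $Y$ multiplies lengths by $1/\|Y\|$. By (i), some $X\in\mathcal X$ sends $\xi$ into that line, so $\|YX\xi\|<1/2$. Since $YX\in\mathcal S$, there is a word $W$ with $\|M_W(E_0,\mu_0)\xi\|<1/2$.

This inequality persists under small changes of $\xi$, $E_0$ and $\mu_0$. By compactness of the unit circle, finitely many words suffice for all $\xi$ and all $(E,\mu)$ near $(E_0,\mu_0)$. We now choose an admissible $\mu$ close to $\mu_0$.
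\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{th:dense}
For every compact interval $J\subset(-2d,2d)$ there is $C_J$ with the following property. For each $E\in J$ and each integer $N\geq1$ there is a connected set $U\subset\Z^d$ with $|U|\leq C_JN$ such that $A_U$ has an eigenvalue within distance $2^{-N}$ of $E$.
\end{theorem}

\begin{proof}
Connectedness can be ignored, since we may pass to a component of $U$. By compactness it suffices to treat $E$ in a neighbourhood of an arbitrary $E_0\in(-2d,2d)$.

Let $d=2$. Spectra of bipartite graphs are symmetric, so we may assume that $E_0\geq0$ and apply Lemma \ref{lm:contract}. Given $E\in I$, start from $u(0)=0$, $u(1)=1$. Append $N$ words from $\mathcal W$, each time choosing one that at least halves the norm of the current vector. We obtain a strip $U$ of fixed height and of length $L\leq CN$, with $|u(L+1)|\leq2^{-N}$.

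Let $\psi$ be the function of Section \ref{sec:strips}, restricted to $U$. Let $\rho>0$ be the norm of its restriction to the rail sites of the first column. The last column is labelled $0$. So $(A_U-E)\psi$ vanishes except at the rail sites of that column, where only the term with $u(L+1)$ is missing. Therefore
\[
\|(A_U-E)\psi\|=|u(L+1)|\,\rho\leq2^{-N}\|\psi\|.
\]
Since $A_U$ is symmetric, it has an eigenvalue within $2^{-N}$ of $E$.

Let $d\geq3$. Choose an eigenvalue $\lambda$ of some cube $B\subset\Z^{d-2}$ such that $|E_0-\lambda|<4$. This is possible because such eigenvalues are dense in $[-2(d-2),2(d-2)]$. Apply the planar result to $E-\lambda$ and take $U\times B$, using that eigenvalues add under Cartesian products.
\end{proof}

By Lemma \ref{lm:liouville}, the exponential rate in Theorem \ref{th:dense} cannot be replaced by a faster one.

\begin{theorem}\label{th:lower}
For every compact interval $J\subset(-2d,2d)$ there is $C_J'$ such that, in both models and for every $p\in(0,1)$,
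\[
\nu(I)\geq\eps^{\kappa},\qquad\kappa=C_J'\log\frac1{p(1-p)},
\]
whenever $I\subset J$ is an open interval of length $\eps\in(0,1/2]$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:dense} to the midpoint of $I$, with $N=\lceil\log_2(4/\eps)\rceil\leq4\log_2(1/\eps)$. The resulting set $U$ has an eigenvalue in $I$. The event that the induced graph $U$ is a cluster of $G$ requires at most $2d|U|$ elements to be open and at most $2d|U|$ to be closed. So its probability satisfies
\begin{equation}\label{eq:piU}
\pi_U\geq(p(1-p))^{2d|U|}\geq\eps^\kappa,
\end{equation}
with $C_J'=8dC_J/\log2$. The events $\{\mathcal C=U-x\}$, $x\in U$, are disjoint and have probability $\pi_U$. Hence
\[
\nu(I)\geq\pi_U\sum_{x\in U}\langle\delta_x,\1_I(A_U)\delta_x\rangle\geq\pi_U.\qedhere
\]
\end{proof}

\subsection{Removing the blocked vertices}

Write $I_\eps=\{\lambda:0<|\lambda-E|\leq\eps\}$. Under Assumption \ref{ass}, let $A'=A_{G\setminus S}$ and $\nu'(\cdot)=\tau(\1_{(\cdot)}(A'))$. The set $S$ has positive density, so a rank estimate says nothing about $\nu(I_\eps)$ for small $\eps$. We use \eqref{eq:block} instead.

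\begin{lemma}\label{lm:compare}
Under Assumption \ref{ass} there is $C$ such that $\nu(I_\eps)\leq C\nu'(I_{C\eps})$ for all sufficiently small $\eps$.
\end{lemma}

\begin{proof}
Put $H=A-E$ and $H'=A'-E$, so that $\|H\|\leq4d$. Define $\Phi:\ell^2(S)\to\ell^2(G)$ by $\Phi\delta_v=\varphi_v$. Its entries are bounded and vanish at distances larger than $R$, so $\|\Phi\|\leq b$ for a nonrandom $b$. By \eqref{eq:block}, $H\Phi$ is the inclusion of $\ell^2(S)$ in $\ell^2(G)$, and so $\Phi^*H$ is the restriction to $S$. Set
\[
L=1+4db,\qquad\eta=4L^2\eps,\qquad\Pi=\1_{I_\eps}(A),\qquad\Pi'=\1_{I_\eta}(A').
\]

Let $f$ be a unit vector in the range of $\Pi$, and let $f'$ be its restriction to $G\setminus S$. Then $\|Hf\|\leq\eps$, whence
\[
\|f-f'\|=\|\Phi^*Hf\|\leq b\eps,\qquad\|H'f'\|\leq\|Hf'\|\leq L\eps.
\]
Write $f'=k+\Pi'f'+r$, where $k\in\ker H'$ and $r$ lies in the spectral subspace $\{|H'|>\eta\}$. Then $\|r\|\leq L\eps/\eta=1/(4L)$, and so
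\[
\|f-k\|\leq b\eps+\|\Pi'f\|+\frac1{4L}.
\]
The vector $Hk$ is supported in $S$. Consequently $\tilde k=k-\Phi Hk$ belongs to $\ker H$, and is orthogonal to $f$. Using $\|Hk\|\leq\eps+4d\|f-k\|$, we get
\[
1\leq\|f-\tilde k\|\leq L\|f-k\|+b\eps\leq L\|\Pi'f\|+\tfrac14+(L+1)b\eps.
\]
If $(L+1)b\eps\leq1/4$, this gives $\|\Pi'f\|\geq1/(2L)$. In other words, $\Pi\leq4L^2\,\Pi\Pi'\Pi$. By \eqref{eq:trace},
\[
\tau(\Pi)\leq4L^2\tau(\Pi\Pi'\Pi)=4L^2\tau(\Pi'\Pi\Pi')\leq4L^2\tau(\Pi').\qedhere
\]
\end{proof}

\subsection{The upper bound and conclusion}

\begin{theorem}\label{th:upper}
Suppose that either
\begin{enumerate}
\item[(a)] $E$ is a real algebraic number and $p<p_c$, in either model, or
\item[(b)] Assumption \ref{ass} holds and $p<p_*$, where $p_*>p_c$ is given by Proposition \ref{prop:perc}.
\end{enumerate}
Then there are $C,\kappa'>0$ such that $\nu(\{\lambda:0<|\lambda-E|\leq\eps\})\leq C\eps^{\kappa'}$ for all $\eps\in(0,1)$.
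\end{theorem}

\begin{proof}
(a) The cluster $\mathcal C$ is almost surely finite, and $\langle\delta_0,\1_{I_\eps}(A)\delta_0\rangle$ vanishes unless $A_{\mathcal C}$ has an eigenvalue in $I_\eps$. By Lemma \ref{lm:liouville} and \eqref{eq:sharp},
\begin{equation}\label{eq:up}
\nu(I_\eps)\leq\pr_p\Big(|\mathcal C|\geq\frac{\log(1/\eps)}{\log\Lambda}\Big)\leq C\eps^{\zeta/\log\Lambda}.
\end{equation}
(b) By Proposition \ref{prop:perc}, the same argument applies to $\nu'$ and $\mathcal K$. Lemma \ref{lm:compare} transfers the bound to $\nu$ for small $\eps$. The remaining $\eps$ are covered by enlarging $C$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $E$ be a molecular energy. Suppose that $p<p_c$, or that Assumption \ref{ass} holds and $p<p_*$. Then there are $0<\kappa_1\leq\kappa_2<\infty$ such that for all sufficiently small $\eps$
\[
\eps^{\kappa_2}\leq\nu\big((E,E+\eps)\big)\leq\eps^{\kappa_1},\qquad
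\eps^{\kappa_2}\leq\nu\big((E-\eps,E)\big)\leq\eps^{\kappa_1}.
\]
For small $p$ one may take $\kappa_i=c_i\log(1/p)$, with $c_1,c_2>0$ depending only on $d$ and $E$.
\end{corollary}

\begin{proof}
Combine Theorems \ref{th:lower} and \ref{th:upper}. For the last statement use the formula for $\kappa$ in Theorem \ref{th:lower}, and insert \eqref{eq:zeta} in \eqref{eq:up}.
\end{proof}

\section{Examples}\label{sec:ex}

At the band centre, small eigenvalues are controlled by the number of independent cycles. For a connected graph $F$ with $n$ vertices and $m$ edges, let $c(F)=m-n+1$.

\begin{lemma}\label{lm:cycles}
Every nonzero eigenvalue of a connected bipartite graph $F$ with $n$ vertices satisfies $|\lambda|\geq n^{-1}2^{-c(F)}$.
\end{lemma}

\begin{proof}
The numbers $|\lambda|$ are the nonzero singular values of the biadjacency matrix $B$. Let $r$ be the rank of $B$, and let $B_0$ be an invertible $r\times r$ submatrix. The $r$-th singular value of $B$ is at least that of $B_0$, which is $\|B_0^{-1}\|^{-1}$. Each cofactor of $B_0$ is bounded in modulus by the number of perfect matchings of a subgraph of $F$. This number is at most $2^{c(F)}$, because taking the symmetric difference with a fixed matching is an injection into the binary cycle space of $F$. Since $|\det B_0|\geq1$, we get $\|B_0^{-1}\|\leq r2^{c(F)}$.
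\end{proof}

\begin{example}[An explicit pseudogap]\label{ex:dip}
In the bond model, let $t>1$ and $w=1+(t-1)p$, and suppose that $\rho=w^{2d-1}/t<1$. We claim that
\begin{equation}\label{eq:dip}
\nu\big((0,\eps]\big)\leq C\eps^{\log_2t}.
\end{equation}
Bernoulli's inequality gives $p<1/(2d-1)\leq p_c$, so $\mathcal C$ is finite. A cluster $F$ with $n$ vertices and $m$ edges has probability $p^m(1-p)^b$, where $m+b\leq2dn-m\leq(2d-1)n+1$. With $p'=tp/w$ we have $1-p'=(1-p)/w$, and hence
\[
t^{c(F)}\,\pr_p(\mathcal C=F)=t^{1-n}w^{m+b}\,\pr_{p'}(\mathcal C=F)\leq tw\rho^n\,\pr_{p'}(\mathcal C=F).
\]
So $\ex_p[(|\mathcal C|2^{c(\mathcal C)})^s]<\infty$ for $s=\log_2t$. Lemma \ref{lm:cycles} and Markov's inequality give \eqref{eq:dip}.

We can take $t>2$ as soon as $p<2^{1/(2d-1)}-1$. This covers $p\leq0.259$ for $d=2$ and $p\leq0.148$ for $d=3$. In this range the mean density $\nu((0,\eps])/\eps$ tends to zero, and by Theorem \ref{th:lower} it lies between two powers of $\eps$.
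\end{example}

\begin{example}[Trees]
Consider subcritical percolation on a regular tree, with $\nu$ the expected spectral measure at a vertex. Here $c(\mathcal C)=0$, and Lemma \ref{lm:cycles} gives
\[
\nu\big((0,\eps]\big)\leq\pr_p(|\mathcal C|\geq1/\eps)\leq Ce^{-\zeta/\eps}.
\]
So an upper bound of the form \eqref{eq:lif} does hold on the subcritical Bethe lattice. Its failure on $\Z^d$, however small $p$ is, is caused by clusters with many cycles.
\end{example}

\begin{example}[Finite samples]
Let $A_L$ be the adjacency operator of $G\cap[-L,L]^d$. Let $J$ and $\kappa$ be as in Theorem \ref{th:lower}, and fix $0<a<d/\kappa$. With probability tending to one as $L\to\infty$, every subinterval of $J$ of length $L^{-a}$ contains an eigenvalue of $A_L$.

Indeed, it is enough to treat $O(L^a)$ intervals of length $L^{-a}/2$. For each of them, \eqref{eq:piU} provides a suitable cluster with $O(\log L)$ vertices and probability at least $2^{-\kappa}L^{-a\kappa}$. The box offers at least $c(L/\log L)^d$ independent positions for it, and a union bound finishes the argument.

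On the other hand, for $p<p_c$ all clusters in the box have $O(\log L)$ vertices with probability tending to one. By Lemma \ref{lm:liouville} there is then no eigenvalue in $(0,L^{-a'})$, for some $a'<\infty$. The gap around the central atom of a subcritical sample therefore closes polynomially in $L$.
\end{example}

\end{document}
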